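\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Le}{\mathcal{P}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\sM}{\sqrt{\mathbf{M}}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of the global hydrodynamic limit of the incompressible Navier-Stokes/Vlasov-Fokker-Planck system with large data}
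\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Wen recently established the light-particle limit of the incompressible Navier-Stokes/Vlasov-Fokker-Planck system in the plane, uniformly in time, for large data with vacuum. We give a shorter proof of their two theorems. Once the drag is eliminated, the density and the fluid velocity solve the limit system up to terms controlled by the Fokker-Planck dissipation. The stability estimate for this system and the basic energy inequality for the kinetic equation then close on their own. The remaining bounds follow afterwards from linear equations. No decay rate for the limit solution is needed, and the hypotheses are slightly weakened.
\end{abstract}

\section{Introduction}

\subsection{The model}
A dilute cloud of Brownian particles in a viscous fluid is commonly described by a Vlasov-Fokker-Planck equation coupled to the Navier-Stokes equations through the Stokes drag. When the particles are much lighter than the fluid, the dimensionless system contains a small parameter $\eps$, the Deborah number, and takes the form \cite{GJV1}
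\begin{equation}\label{f}
\left\{
\begin{aligned}
&\partial_tf^\eps+\frac1\eps v\cdot\nabla_xf^\eps=\frac1{\eps^2}\dv_v\big(\nabla_vf^\eps+(v-\eps u^\eps)f^\eps\big),\\
&\partial_tu^\eps+u^\eps\cdot\nabla_xu^\eps+\nabla_xP^\eps-\Delta_xu^\eps=\frac1\eps\int_{\R^2}(v-\eps u^\eps)f^\eps\dd v,\\
&\dv_xu^\eps=0.
\end{aligned}
\right.
\end{equation}
Here $f^\eps(t,x,v)$ is the particle distribution, $u^\eps(t,x)$ and $P^\eps(t,x)$ are the velocity and pressure of the fluid, and $x,v\in\R^2$. Let $\M=(2\pi)^{-1}e^{-|v|^2/2}$. As $\eps\to0$, one expects $(f^\eps,u^\eps)\to(m_0\M,u_0)$, where $(m_0,u_0)$ solves the Navier-Stokes/Kramers-Smoluchowski system
\begin{equation}\label{limit}
\left\{
\begin{aligned}
&\partial_tm_0+u_0\cdot\nabla_xm_0-\Delta_xm_0=0,\\
&\partial_tu_0+u_0\cdot\nabla_xu_0+\nabla_xP_0-\Delta_xu_0=0,\qquad\dv_xu_0=0.
\end{aligned}
\right.
\end{equation}

For the Cauchy theory of \eqref{f} at fixed $\eps$, see \cite{CKL,DH}. Goudon, Jabin and Vasseur \cite{GJV1} justified the limit for weak solutions by compactness; their companion paper \cite{GJV2} treats fine particles. Choi and Jung \cite{CJ} obtained rates for weak solutions on finite time intervals by relative entropy. For strong solutions, Fang, Qi and Wen \cite{FQW} used a Hilbert expansion for small data away from vacuum. Li and Wen \cite{LW} removed both restrictions and proved convergence in $L^\infty_{t,x,v}$. To our knowledge, theirs is the only proof of this result so far. It couples four energy estimates, expands the kinetic nonlinearity into its macroscopic and microscopic interactions, and uses algebraic decay rates for the space and time derivatives of $(m_0,u_0)$.

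We reprove the two theorems of \cite{LW}, without using any result of that paper. The simplification comes from the following points.
\begin{itemize}
\item \emph{A smaller set of norms closes.} Let $a$ and $b$ be the density and flux of $f^\eps$, and let $\Le$ be the Leray projector. The equations for $a-\eps\dv_xb$ and $u^\eps+\eps\Le b$ contain no negative power of $\eps$. We test each of them once. The flux error, the time derivative of the velocity error and its $H^4$ energy belong to the nonlinear argument in \cite{LW}. Here they are read off afterwards from two linear equations.

\item \emph{The kinetic nonlinearity is not expanded.} For $g=f^\eps/\sM$, the Fokker-Planck operator is $A^*\cdot A$ and the force term is $A^*\cdot(u^\eps g)$, with $A=\nabla_v+v/2$. The Cauchy-Schwarz inequality and one product estimate are then enough. The microscopic part of $g$ solves an equation of the same form, so one linear lemma serves for $g$, for its microscopic part, and for local existence.

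\item \emph{Only energy bounds on the limit are used.} We need $(m_0,u_0)\in L^\infty_tH^5_x$ and $\nabla_x(m_0,u_0)\in L^2_tH^5_x$, and no decay rate. Moreover, the closed estimate holds at the levels $H^2$ and $H^3$ with the same proof, so the result for ill-prepared data requires no further energy estimate.
\end{itemize}

Several of the tools are borrowed. The error variables and the functionals $\E$, $\D$ below are those of \cite{LW}. So are the addition of the two momentum equations, the use of Ladyzhenskaya's inequality for a large background, and the idea of restarting after the initial layer. The parabolic equation for the density appears in the formal derivation in \cite{CJ}. It is tested in \cite[Section 4]{LW} as it is here, but only after the first theorem has been proved by other means. The resulting cross term is of the kind familiar from hypocoercivity \cite{DMS,Villani}, as is the notation $A^*\cdot A$. An effective velocity that cancels a singular drag is used for the Euler-Navier-Stokes system in \cite{LSZ}.

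\paragraph{Notation}
\begin{itemize}
\item Throughout, $0<\eps\le1$. The constants $C,c>0$, and those implicit in $\lesssim$ and $\sim$, depend only on the $H^5_x$ norm of the initial data of \eqref{limit}. A superscript $in$ denotes a value at $t=0$.
\item The operators $\nabla$, $\dv$, $\Delta$ act in $x$. We write $\|\cdot\|_k$ and $(\cdot,\cdot)_k$ for the norm and inner product of $H^k_x$ or $H^k_xL^2_v$. With $\|y\|_\nu^2=\iint\big((1+|v|^2)|y|^2+|\nabla_vy|^2\big)\dd x\dd v$, we set
\[
\|y\|_{j,l}^2=\sum_{|\alpha|\le j,\,|\beta|\le l}\|\partial_x^\alpha\partial_v^\beta y\|_0^2,\qquad
\|y\|_{j,l;\nu}^2=\sum_{|\alpha|\le j,\,|\beta|\le l}\|\partial_x^\alpha\partial_v^\beta y\|_\nu^2 .
\]
These are the squared norms of $H^j_xH^l_v$ and $H^j_x\mathcal H^l_v$. We also put
\[
X=H^4_xL^2_v\cap H^2_xH^2_v,\qquad
\mathcal X_T=C([0,T];X)\cap L^2(0,T;H^4_x\mathcal H^0_v\cap H^2_x\mathcal H^2_v).
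\]
\item Differential inequalities are understood after integration over an arbitrary time interval.
\end{itemize}

\subsection{Global well-posedness}
We begin with three product inequalities. For functions $p,q$ of $x\in\R^2$ and $k\ge2$,
\begin{align}
\|pq\|_k&\lesssim\|p\|_k\|q\|_k,\label{P1}\\
\|pq\|_k^2&\lesssim\|p\|_k\|\nabla p\|_k\|q\|_k\|\nabla q\|_k,\label{P2}\\
\|pq\|_{k+1}&\lesssim\|p\|_k\|\nabla q\|_k+\|\nabla p\|_k\|q\|_k.\label{P3}
\end{align}
The first is the algebra property of $H^k$. The second follows from the Leibniz rule and Ladyzhenskaya's inequality $\|p\|_{L^4}^2\lesssim\|p\|_0\|\nabla p\|_0$. For the third, bound $\|pq\|_0$ by Ladyzhenskaya's inequality and $\|\nabla(pq)\|_k$ by \eqref{P1}. Squaring and integrating in $v$ extends \eqref{P1} and \eqref{P3} to $q=q(x,v)$.

The next proposition contains all that we need about the limit system.

\begin{proposition}\label{prop:limit}
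Let $(m_0^{in},u_0^{in})\in H^5_x$ with $\dv u_0^{in}=0$. Then \eqref{limit} has a unique solution $U_0=(m_0,u_0)\in C([0,\infty);H^5_x)$. Set $\ell(t)=\|\nabla U_0(t)\|_5^2$ and $\bar b=m_0u_0-\nabla m_0$. Then
\begin{equation}\label{U0}
\sup_{t\ge0}\big(\|U_0\|_5+\|\bar b\|_4\big)+\int_0^\infty\ell\dd t\le C,\qquad
\|\partial_tU_0\|_4^2+\|\partial_t\bar b\|_3^2\le C\ell .
\end{equation}
\end{proposition}

\begin{proof}
The two-dimensional Navier-Stokes equations are globally well posed in $H^5_x$ (see \cite{Lady} and \cite[Chapter 3]{MB}), and $m_0$ then solves a linear parabolic equation. For the bounds, start from
\[
\frac12\ddt\|U_0\|_k^2+\|\nabla U_0\|_k^2=(U_0\otimes u_0,\nabla U_0)_k .
\]
The right side vanishes for $k=0$, so $\|U_0\|_0^2\|\nabla U_0\|_0^2$ is integrable on $(0,\infty)$. For $|\alpha|+|\alpha'|\le5$, interpolation gives $\|\partial^\alpha p\|_0\|\partial^{\alpha'}p\|_0\lesssim\|p\|_0\|p\|_5$. With Ladyzhenskaya's inequality, this yields $\|U_0\otimes u_0\|_5^2\lesssim\|U_0\|_0\|\nabla U_0\|_0\|U_0\|_5\,\ell^{1/2}$. By Young's inequality,
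\[
\ddt\|U_0\|_5^2+\ell\lesssim\|U_0\|_0^2\|\nabla U_0\|_0^2\,\|U_0\|_5^2 .
\]
Gr\"onwall's lemma bounds $\|U_0\|_5$ and $\int_0^\infty\ell\dd t$. The other bounds follow from \eqref{limit} and \eqref{P1}.
\end{proof}

\subsection{The error system}
Write $f^\eps=g\sM$ and $u^\eps=u$. The micro-macro decomposition of $g$ is
\[
g=a\sM+b\cdot v\sM+h,\qquad a=\int g\sM\dd v,\quad b=\int vg\sM\dd v,
\]
so $h$ is the function denoted by $(\mathbf{I-P})g$ in \cite{LW}. Put $\Theta=\int v\otimes v\,h\sM\dd v$ and
\[
A=\nabla_v+\frac v2,\qquad A^*=-\nabla_v+\frac v2,\qquad \LL=A^*\cdot A=-\Delta_v+\frac{|v|^2}4-1 .
\]
The last identity gives
\begin{equation}\label{nu}
\|y\|_\nu^2\sim\|Ay\|_0^2+\|y\|_0^2 .
\end{equation}
The harmonic oscillator $\LL$ has spectrum $\{0,1,2,\dots\}$. Its first two eigenspaces are spanned by $\sM$ and by $v_1\sM,v_2\sM$. Therefore
\begin{equation}\label{gap}
\|Ag\|_k^2=\|b\|_k^2+\|Ah\|_k^2,\qquad \|\Theta\|_k\lesssim\|h\|_{k,0;\nu}\sim\|Ah\|_k .
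\end{equation}

With $\K=\eps^2\partial_t+\eps v\cdot\nabla+\LL$, system \eqref{f} becomes
\begin{equation}\label{g}
\K g=\eps A^*\cdot(ug),\qquad \partial_tu-\Delta u=\Le\Big(\frac b\eps-au-u\cdot\nabla u\Big),\qquad\dv u=0.
\end{equation}
Testing the first equation with $\sM$ and $v\sM$ gives
\begin{equation}\label{moments}
\eps\partial_ta+\dv b=0,\qquad \frac b\eps-au=-\eps\partial_tb-\nabla a-\dv\Theta .
\end{equation}
By \eqref{moments} and the rule $A_i^*(p\sM)=(v_ip-\partial_{v_i}p)\sM$,
\begin{align*}
\K(g-h)&=\eps\Big[(au-\dv\Theta)\cdot v+\sum_{i,j}(v_iv_j-\delta_{ij})\partial_{x_i}b_j\Big]\sM\\
&=\eps A^*\cdot\Big[\big(au-\dv\Theta+\nabla(b\cdot v)\big)\sM\Big].
\end{align*}
Hence $h$ solves an equation of the same type as $g$:
\begin{equation}\label{h}
\K h=\eps A^*\cdot S,\qquad S=uh+\big(u\,(b\cdot v)+\dv\Theta-\nabla(b\cdot v)\big)\sM .
\end{equation}

The errors are
\[
\phi=a-m_0,\qquad\psi=u-u_0,\qquad Z=(\phi,\psi),\qquad\tilde b=b-\eps\bar b .
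\]
Let $Q=(Q_1,Q_2)$, where $Q_1=au-m_0u_0$ and $Q_2=u\otimes u-u_0\otimes u_0$. The second equation in \eqref{moments} is a formula for the drag $b/\eps-au$. Insert it into the continuity equation, written as $\partial_ta+\dv(au)=-\dv(b/\eps-au)$, and into the fluid equation. Subtracting \eqref{limit}, we obtain the error system
\begin{equation}\label{error}
\left\{
\begin{aligned}
&\partial_t(\phi-\eps\dv b)-\Delta\phi=-\dv(Q_1-\dv\Theta),\\
&\partial_t(\psi+\eps\Le b)-\Delta\psi=-\Le\dv(Q_2+\Theta).
\end{aligned}
\right.
\end{equation}
The nonlinear argument involves only
\[
\cE_k=\|Z\|_k^2+\eps^2\|g\|_{k+1}^2,\qquad \cD_k=\|\nabla Z\|_k^2+\|Ag\|_{k+1}^2,\qquad k=2,3 .
\]
The results are stated in terms of the larger functionals of \cite{LW}:
\begin{align*}
\E&=\|Z\|_3^2+\|\tilde b\|_3^2+\eps^2\|\nabla\psi\|_3^2+\eps^2\|g\|_4^2,\\
\D&=\eps^{-2}\|\tilde b\|_3^2+\|\nabla Z\|_3^2+\eps^2\|\partial_t\psi\|_3^2+\|h\|_{4,0;\nu}^2+\|b\|_4^2 .
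\end{align*}
By \eqref{gap},
\begin{equation}\label{ED}
\E=\cE_3+\|\tilde b\|_3^2+\eps^2\|\nabla\psi\|_3^2,\qquad
\D\sim\cD_3+\eps^{-2}\|\tilde b\|_3^2+\eps^2\|\partial_t\psi\|_3^2 .
\end{equation}

\subsection{Main results}
As in \cite{LW}, a \emph{strong solution} on $[0,T]$ is a solution of \eqref{g} with
\[
g\in\mathcal X_T,\qquad u\in C([0,T];H^4_x)\cap L^2(0,T;H^5_x),\qquad\partial_tu\in L^2(0,T;H^3_x).
\]

\begin{theorem}\label{thm1}
Let $(m_0,u_0)$ be given by Proposition \ref{prop:limit}. There are $\eta,\eps_0>0$, depending only on $\|(m_0^{in},u_0^{in})\|_5$, with the following property. Let $0<\eps<\eps_0$, $g^{in}\in H^4_xL^2_v\cap H^2_xH^2_v$, $u^{in}\in H^4_x$ and $\dv u^{in}=0$. Suppose that $\E(0)\le\eta$, or merely that $\cE_3(0)\le\eta$. Then \eqref{f} has a unique global strong solution with data $(g^{in}\sM,u^{in})$, and for all $t\ge0$,
\begin{align}
\E(t)+\int_0^t\D\dd\sigma&\le C\big(\E(0)+\eps^2\big),\label{main1}\\
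\|h(t)\|_{2,2}^2+\frac1{\eps^2}\int_0^t\|h\|_{2,2;\nu}^2\dd\sigma&\le C\big(\E(0)+\eps^2+\|h^{in}\|_{2,2}^2\big),\label{main2}\\
\|f^\eps(t)-m_0(t)\M\|_{L^\infty_{x,v}}^2+\|u^\eps(t)-u_0(t)\|_{L^\infty_x}^2&\le C\big(\E(0)+\eps^2+\|h^{in}\|_{2,2}^2\big).\label{main3}
\end{align}
\end{theorem}

The second theorem gives convergence at positive times even when $h^{in}$ does not tend to zero.

\begin{theorem}\label{thm2}
In the setting of Theorem \ref{thm1}, let
\[
\E_1(0)=\|(\phi^{in},\psi^{in})\|_2^2+\eps^2\big(\E(0)+\|h^{in}\|_3^2+\|h^{in}\|_{2,2}^2+1\big).
\]
Then for all $\tau\in(0,1)$ and $t\ge\tau$,
\[
\E(t)+\|h(t)\|_{2,2}^2+\|f^\eps(t)-m_0(t)\M\|_{L^\infty_{x,v}}^2+\|u^\eps(t)-u_0(t)\|_{L^\infty_x}^2\le\frac{C\,\E_1(0)}{\tau}.
\]
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of \cite{LW}, and the hypotheses are weaker in three ways. The limit data lie in $H^5_x$ instead of $H^6_x$. The terms $\|\tilde b^{in}\|_3$ and $\eps\|\nabla\psi^{in}\|_3$ need not be small. Theorem \ref{thm2} requires neither $\E_1(0)/\tau$ to be small nor $\eps$ to be small in terms of $\tau$. As in \cite{LW}, no sign condition or lower bound on the density is imposed.
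\end{remark}

Section \ref{sec:apriori} proves local existence and the \textit{a priori} estimates. Theorems \ref{thm1} and \ref{thm2} are deduced in Sections \ref{sec:thm1} and \ref{sec:thm2}.

\section{\textit{A priori} estimates}\label{sec:apriori}
This section proves the following two statements.

\begin{proposition}\label{prop:local}
Let $g^{in}\in X$ and $u^{in}\in H^4_x$ with $\dv u^{in}=0$. Then \eqref{g} has a unique strong solution on an interval $[0,T]$, where $T>0$ depends only on $\eps$ and on an upper bound for $\|g^{in}\|_X+\|u^{in}\|_4$.
\end{proposition}

\begin{theorem}\label{thm:apriori}
There are $\kappa\in(0,1)$ and $C_*\ge1$, depending only on $\|U_0^{in}\|_5$, such that every strong solution with
\begin{equation}\label{boot}
\eps^2+\cE_3\le\kappa\quad\text{on }[0,T]
\end{equation}
satisfies, for $0\le s\le t\le T$,
\begin{align}
\cE_k(t)+\int_s^t\cD_k\dd\sigma&\le C_*\big(\cE_k(s)+\eps^2\big),\qquad k=2,3,\label{A}\\
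\E(t)+\int_s^t\D\dd\sigma&\le C\big(\E(s)+\eps^2\big),\label{B}\\
\|h(t)\|_{2,2}^2+\frac1{\eps^2}\int_s^t\|h\|_{2,2;\nu}^2\dd\sigma&\le C\big(\E(s)+\eps^2+\|h(s)\|_{2,2}^2\big).\label{C}
\end{align}
\end{theorem}

\subsection{Estimates for the linear kinetic equation}

\begin{lemma}\label{lem:linear}
Let $y\in\mathcal X_T$ solve $\K y=\eps A^*\cdot F$, with $F\in L^2(0,T;H^2_xH^2_v\cap H^k_xL^2_v)$ and $k\le4$. Then
\begin{align}
\ddt\|y\|_k^2+\frac1{\eps^2}\|Ay\|_k^2&\le\|F\|_k^2,\label{lin1}\\
\ddt\|y\|_{2,2}^2+\frac c{\eps^2}\|y\|_{2,2;\nu}^2&\lesssim\|F\|_{2,2}^2+\|y\|_{3,1}^2+\frac1{\eps^2}\|y\|_{2,1}^2 .\label{lin2}
\end{align}
\end{lemma}

\begin{proof}
Fourier cutoffs in $x$ commute with $\K$ and $A^*$. We may therefore assume that $y$ and $F$ have bounded frequencies in $x$, which justifies the pairings below. Since $v\cdot\nabla$ is skew-symmetric,
\[
\frac{\eps^2}2\ddt\|y\|_k^2+\|Ay\|_k^2=\eps(F,Ay)_k\le\frac{\eps^2}2\|F\|_k^2+\frac12\|Ay\|_k^2 .
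\]
This is \eqref{lin1}. For $|\beta|\le2$, the function $y_\beta=\partial_v^\beta y$ solves $\K y_\beta=\eps A^*\cdot\partial_v^\beta F+R_\beta$, where
\[
R_\beta=\sum_{j=1}^2\beta_j\Big(\frac\eps2\partial_v^{\beta-e_j}F_j-\eps\partial_{x_j}y_{\beta-e_j}-\frac{v_j}2y_{\beta-e_j}-\frac{\beta_j-1}4y_{\beta-2e_j}\Big).
\]
Take the $H^2_xL^2_v$ product with $y_\beta$, placing the weight $v_j$ on $y_\beta$. Add the inequality $\|y_\beta\|_2^2\lesssim\|y\|_{2,1}\|y\|_{2,2;\nu}$, which follows from one integration by parts in $v$ when $|\beta|=2$. The result is
\[
\frac{\eps^2}2\ddt\|y_\beta\|_2^2+\|Ay_\beta\|_2^2+\|y_\beta\|_2^2\lesssim\big(\eps\|F\|_{2,2}+\eps\|y\|_{3,1}+\|y\|_{2,1}\big)\|y\|_{2,2;\nu}.
\]
Summing over $\beta$ and using \eqref{nu} and Young's inequality gives \eqref{lin2}.
\end{proof}

\paragraph{Proof of Proposition \ref{prop:local}:}
We use the theorem of J.-L. Lions \cite[Theorem 10.9]{Brezis}. Let $V\subset H\subset V'$ be a Hilbert triple and let $\mathfrak A:V\to V'$ be bounded, with $\langle\mathfrak Ay,y\rangle\ge c_1\|y\|_V^2-c_2\|y\|_H^2$ and $c_1>0$. Then $y'+\mathfrak Ay=G\in L^2(0,T;V')$, $y(0)\in H$, has a unique solution in $C([0,T];H)\cap L^2(0,T;V)$.

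Let $H$ and $V$ be the subspaces of $H^2_xH^2_v$ and $H^2_x\mathcal H^2_v$ with $x$-frequencies in a fixed ball. The operator $\eps v\cdot\nabla+\LL$ is bounded from $V$ to $V'$, and the computation leading to \eqref{lin2} gives the required lower bound. So $\K y=\eps A^*\cdot F$ is solvable for data and sources with bounded frequencies. For $T\le1$, \eqref{lin1} with $k=4$, followed by \eqref{nu} and \eqref{lin2}, gives
\[
\|y\|_{\mathcal X_T}\le C_\eps\big(\|y^{in}\|_X+\|F\|_{L^2(0,T;X)}\big),
\]
with $C_\eps$ independent of the ball. By density, the linear problem is uniquely solvable, with this bound, for all $y^{in}\in X$ and $F\in L^2(0,T;X)$. Likewise, the heat equation with data in $H^4_x$ and source in $L^2(0,T;H^3_x)$ has a unique solution with the regularity required of $u$, and the corresponding bound holds.

By \eqref{P1}, the map $(g,u)\mapsto(ug,\ b/\eps-au-u\cdot\nabla u)$ from $X\times H^4_x$ to $X\times H^3_x$ is Lipschitz on bounded sets. Taking the $L^2(0,T)$ norm gains a factor $T^{1/2}$. For small $T$, the Picard iteration for \eqref{g} is therefore a contraction on a ball of $C([0,T];X\times H^4_x)$. This gives existence and uniqueness. \qed

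\subsection{Estimates for error terms}
The next lemma is the stability estimate for \eqref{error}. The kinetic equation enters its right-hand side only through the dissipation $\|Ag\|_{k+1}^2$.

\begin{lemma}\label{lem:macro}
For a strong solution and $k=2,3$, let
\[
G_k=\|\phi\|_k^2-2\eps(\dv b,\phi)_k+\|\psi+\eps\Le b\|_k^2 .
\]
There is a constant $\Lambda$, depending only on $\|U_0^{in}\|_5$, such that
\begin{align}
\big|G_k-\|Z\|_k^2\big|&\le\tfrac12\|Z\|_k^2+\Lambda\eps^2\|g\|_{k+1}^2,\label{G1}\\
\ddt G_k+\|\nabla Z\|_k^2&\le\Lambda\big(\|Ag\|_{k+1}^2+\|Q\|_k^2+\eps^2\ell\big).\label{G2}
\end{align}
\end{lemma}

\begin{proof}
Young's inequality and $\|b\|_{k+1}\le\|g\|_{k+1}$ give \eqref{G1}. By \eqref{moments}, $\phi$ and $b$ belong to $C([0,T];H^4_x)\cap C^1([0,T];H^3_x)$, which justifies the following identities.

Test the second equation of \eqref{error} in $H^k_x$ with the divergence-free field $w=\psi+\eps\Le b$:
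\[
\frac12\ddt\|w\|_k^2+\|\nabla\psi\|_k^2=(Q_2+\Theta,\nabla\psi+\eps\nabla\Le b)_k-\eps(\nabla\psi,\nabla\Le b)_k .
\]
Test the first equation with $\phi$, and move the time derivative from $\dv b$ to $\phi$. Since $\eps\partial_t\phi=-\dv b-\eps\partial_tm_0$, we find
\begin{multline*}
\frac12\ddt\Big(\|\phi\|_k^2-2\eps(\dv b,\phi)_k\Big)+\|\nabla\phi\|_k^2\\
=(Q_1-\dv\Theta,\nabla\phi)_k+(\dv b,\dv b+\eps\partial_tm_0)_k .
\end{multline*}
By \eqref{gap} and \eqref{U0}, $\|b\|_{k+1}+\|\Theta\|_{k+1}\lesssim\|Ag\|_{k+1}$ and $\|\partial_tm_0\|_k^2\lesssim\ell$. Adding the two identities and applying Young's inequality proves \eqref{G2}.
\end{proof}

In the rest of this section we assume \eqref{boot}, so that $\|(a,u)\|_3\lesssim1$. The implicit constants do not depend on $\kappa\in(0,1)$.

\paragraph{Proof of \eqref{A}:}
Let $\widetilde\cE_k=G_k+(\Lambda+1)\eps^2\|g\|_{k+1}^2$. By \eqref{G1}, $\widetilde\cE_k\sim\cE_k$. Apply \eqref{lin1} to $g$ with $F=ug$ and index $k+1$. Multiplying by $(\Lambda+1)\eps^2$ and adding \eqref{G2} gives
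\begin{equation}\label{sum}
\ddt\widetilde\cE_k+\cD_k\le C\big(\|Q\|_k^2+\eps^2\|ug\|_{k+1}^2+\eps^2\ell\big).
\end{equation}
There are two products to estimate. Each component of $Q$ is a sum of products of $Z$ with $Z$ or with $U_0$. Hence \eqref{P2} and \eqref{U0} give
\begin{equation}\label{Q}
\|Q\|_k^2\lesssim\cE_k\cD_k+(\ell\,\cE_k\cD_k)^{1/2}.
\end{equation}
By \eqref{gap}, $\|\nabla g\|_k\lesssim\|\nabla a\|_k+\|Ag\|_{k+1}$, and so $\|\nabla g\|_k^2+\|\nabla u\|_k^2\lesssim\cD_k+\ell$. Then \eqref{P3} gives
\begin{equation}\label{ug}
\eps^2\|ug\|_{k+1}^2\lesssim\eps^2\|u\|_k^2\|\nabla g\|_k^2+\eps^2\|g\|_k^2\|\nabla u\|_k^2\lesssim(\eps^2+\cE_k)(\cD_k+\ell).
\end{equation}
Insert \eqref{Q} and \eqref{ug} into \eqref{sum}. By \eqref{boot} and Young's inequality,
\[
\ddt\widetilde\cE_k+\cD_k\le\Big(\frac14+C\kappa\Big)\cD_k+C\ell\,\big(\widetilde\cE_k+\eps^2\big).
\]
Choose $\kappa$ with $C\kappa\le\frac14$. Since $\int_0^\infty\ell\dd t\le C$, Gr\"onwall's lemma applied to $\widetilde\cE_k+\eps^2$ proves \eqref{A}. \qed

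\paragraph{Proof of \eqref{B}:}
By \eqref{moments}, \eqref{g} and \eqref{limit},
\begin{align*}
\eps\partial_t\tilde b+\eps^{-1}\tilde b&=Q_1-\nabla\phi-\dv\Theta-\eps^2\partial_t\bar b,\\
\eps(\partial_t\psi-\Delta\psi)&=\Le\big(b-\eps au-\eps u\cdot\nabla u+\eps u_0\cdot\nabla u_0\big).
\end{align*}
Take the squared $H^3_x$ norm of both sides of each equation. On the left, the cross terms are $\ddt\|\tilde b\|_3^2$ and $\eps^2\ddt\|\nabla\psi\|_3^2$. On the right, use \eqref{U0}, \eqref{gap}, \eqref{Q}, and the bound
\[
\|au\|_3^2+\|u\cdot\nabla u\|_3^2+\|u_0\cdot\nabla u_0\|_3^2\lesssim\cD_3+\ell,
\]
which follows from \eqref{P1} and \eqref{P2}. Dropping two nonnegative terms on the left, we get
\[
\ddt\Big(\|\tilde b\|_3^2+\eps^2\|\nabla\psi\|_3^2\Big)+\eps^{-2}\|\tilde b\|_3^2+\eps^2\|\partial_t\psi\|_3^2\lesssim\cD_3+\ell\,(\cE_3+\eps^2).
\]
By \eqref{A}, the integral of the right side over $[s,t]$ is at most $C(\cE_3(s)+\eps^2)$. Together with \eqref{A} and \eqref{ED}, this proves \eqref{B}. \qed

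\subsection{Estimates for the microscopic component}

\paragraph{Proof of \eqref{C}:}
We apply Lemma \ref{lem:linear} to \eqref{h}. By \eqref{P1} and \eqref{gap},
\[
\|S\|_2^2+\|h\|_{3,1}^2\lesssim\cD_2,\qquad\|S\|_{2,2}^2\lesssim\|h\|_{2,2}^2+\cD_2,\qquad\|h\|_{2,1}\lesssim\|Ah\|_2 .
\]
Thus \eqref{lin1} with $k=2$ gives
\begin{equation}\label{h0}
\frac1{\eps^2}\int_s^t\|Ah\|_2^2\dd\sigma\le\|h(s)\|_2^2+C\int_s^t\cD_2\dd\sigma,
\end{equation}
while \eqref{lin2} gives
\[
\ddt\|h\|_{2,2}^2+\frac c{\eps^2}\|h\|_{2,2;\nu}^2\lesssim\|h\|_{2,2}^2+\cD_2+\frac1{\eps^2}\|Ah\|_2^2 .
\]
Since $\eps^2\le\kappa$, the first term on the right is absorbed after decreasing $\kappa$ if necessary. Integrating over $[s,t]$ and using \eqref{h0}, \eqref{A} and $\cE_2\le\E$ proves \eqref{C}. This completes the proof of Theorem \ref{thm:apriori}. \qed

\section{Proof of Theorem \ref{thm1}}\label{sec:thm1}
Choose $\eta$ and $\eps_0$ so that $(C_*+1)(\eta+\eps_0^2)<\kappa$. Let $[0,T^*)$ be the maximal interval of existence given by Proposition \ref{prop:local}. The function $\eps^2+\cE_3$ is continuous and starts below $\kappa$. If it reached $\kappa$ at a first time $T<T^*$, then \eqref{A} would give
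\[
\kappa=\eps^2+\cE_3(T)\le\eps^2+C_*(\eta+\eps^2)<\kappa .
\]
Hence \eqref{boot} holds on $[0,T^*)$, and so do \eqref{A}--\eqref{C}. For fixed $\eps$, \eqref{B} and \eqref{C} bound $\|g\|_4$, $\|u\|_4$ and $\|h\|_{2,2}$ on $[0,T^*)$. Since $\|g-h\|_{2,2}\lesssim\|g\|_2$, they also bound $\|g\|_X$. Proposition \ref{prop:local} then shows that $T^*=\infty$. Taking $s=0$ in \eqref{B} and \eqref{C} gives \eqref{main1} and \eqref{main2}.

Finally,
\[
f^\eps-m_0\M=\phi\M+(\tilde b+\eps\bar b)\cdot v\M+h\sM .
\]
The embeddings $H^2_x\subset L^\infty_x$ and $H^2_xH^2_v\subset L^\infty_{x,v}$ therefore yield
\begin{equation}\label{Linf}
\|f^\eps-m_0\M\|_{L^\infty_{x,v}}^2+\|u^\eps-u_0\|_{L^\infty_x}^2\lesssim\E+\|h\|_{2,2}^2+\eps^2,
\end{equation}
and \eqref{main3} follows. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec:thm2}
By Section \ref{sec:thm1}, the estimates \eqref{A}--\eqref{C} hold for all $0\le s\le t<\infty$. Let $N=\E+\|h\|_{2,2}^2$. By \eqref{B} and \eqref{C}, $N(t)\lesssim N(s)+\eps^2$ whenever $s\le t$. Averaging over $s\in(0,\tau)$ gives
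\begin{equation}\label{average}
N(t)\lesssim\eps^2+\frac1\tau\int_0^1N(s)\dd s,\qquad t\ge\tau .
\end{equation}
To estimate the integral, note that
\begin{gather*}
\|Z\|_3^2\lesssim\cE_2+\cD_2,\qquad\|\tilde b\|_3^2+\eps^2\|\nabla\psi\|_3^2\le\eps^2\D,\\
\|g\|_4^2=\|m_0+\phi\|_4^2+\|b\|_4^2+\|h\|_4^2\lesssim1+\cE_2+\D .
\end{gather*}
Hence $N\lesssim\cE_2+\cD_2+\eps^2(1+\D)+\|h\|_{2,2;\nu}^2$. Using \eqref{A} with $k=2$, \eqref{main1} and \eqref{main2}, we obtain
\[
\int_0^1N(s)\dd s\lesssim\cE_2(0)+\eps^2\big(1+\E(0)+\|h^{in}\|_{2,2}^2\big).
\]
Since $\|g^{in}\|_3^2=\|a^{in}\|_3^2+\|b^{in}\|_3^2+\|h^{in}\|_3^2\lesssim1+\E(0)+\|h^{in}\|_3^2$, the right side is at most $C\,\E_1(0)$. The theorem follows from \eqref{average} and \eqref{Linf}. \qed

\end{document}
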